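\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sF}{\mathscr F}
\newcommand{\sN}{\mathsf N}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\fps}[1]{[\![#1]\!]}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\QDM}{QDM}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}

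\begin{document}

\title{A residue formula for the quantum cohomology of VGIT wall-crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14E30, 14L24}

\begin{abstract}
We give a short proof of the decomposition theorem of Gu, Yu and Yu for quantum $D$-modules under a simple wall-crossing of GIT quotients. We establish a quantum version of Kalkman's residue formula, from which the decomposition follows by linear algebra. The same formula settles the case of flops, without appeal to the work of Lee, Lin, Qu and Wang.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gu, Yu and Yu \cite{GYY} determined how quantum cohomology changes across a simple wall in a variation of geometric invariant theory (VGIT) quotients, extending Iritani's blowup formula \cite{Iri23}. This paper gives a shorter proof of their theorem.

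We first recall the classical picture and state the theorem. We then explain the proof and what it owes to earlier work.

\subsection{VGIT wall-crossings and Kalkman's formula}
Let $X_-\dashrightarrow X_+$ be a simple VGIT wall-crossing for a reductive group, with wall $S$ (Definition~\ref{def:simple}). The exceptional locus of $X_\pm$ is a $\PP^{r_\pm-1}$-bundle $Y_\pm\to S$. We label the two sides so that
\[
\nu:=r_--r_+\ge0.
\]
We assume $r_-\ge2$, since otherwise the birational map is an isomorphism.

The varieties $X_-$, $S$ and $X_+$ are the fixed components of an action of $T=\C^*$ on a smooth projective \emph{master space} $W$. For $\alpha\in H_T^*(W)$, the integral $\int_W\alpha$ is a polynomial in the equivariant parameter $\lambda$, so it has no residue. Localization turns this into Kalkman's formula \cite{Kal}
\begin{equation}\label{eq:Kalkman}
\int_{X_-}\kappa_-(\alpha)-\int_{X_+}\kappa_+(\alpha)=-\Res\int_S\frac{\alpha|_S}{e_T(N_{S/W})},
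\end{equation}
where $\kappa_\pm$ are the Kirwan maps and $\Res$ is the coefficient of $\lambda^{-1}$.

\subsection{Decomposition of quantum cohomology}
Let $a$ be the class of a line in a fiber of $Y_-\to S$, and let $q=Q_{X_-}^a$ be its Novikov variable, of degree $2\nu$. Let $\tau$ be the parameter of the big quantum cohomology of $X_-$. The quantum $D$-modules are compared over the rings
\begin{align*}
R&=\C[z]\lau{q^{-1/2\nu}}\fps{Q_{X_-},\tau} &&\text{if }\nu>0,\\
R^0&=\C[z]\otimes\Omega\fps{Q_{X_-},\tau},\quad \Omega=\C\big[q^{\pm1},(1-(-1)^rq)^{-1}\big], &&\text{if }r_+=r_-=r.
\end{align*}
Section~\ref{sec:curves} describes these rings and the substitutions for the Novikov variables of $X_+$ and $S$.

\begin{theorem}[{\cite[Theorem 1.2]{GYY}}]\label{thm:main}
Let $X_-\dashrightarrow X_+$ be a simple VGIT wall-crossing with wall $S$.
\begin{enumerate}
\item Suppose $\nu>0$. There are a formal change of variables
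\[
H^*(X_-)\longrightarrow H^*(X_+)\oplus H^*(S)^{\oplus\nu},\qquad \tau\longmapsto(\tau_+,\zeta_0,\dots,\zeta_{\nu-1}),
\]
with coefficients in $\C\lau{q^{-1/2\nu}}\fps{Q_{X_-}}$, and an isomorphism over $R$
\[
\Psi\colon\QDM(X_-)\longrightarrow\tau_+^*\QDM(X_+)\oplus\bigoplus_{j=0}^{\nu-1}\zeta_j^*\QDM(S)
\]
which preserves the quantum connections and the pairings.
\item Suppose $\nu=0$. The structure constants of the quantum products of $X_-$ and $X_+$ are the expansions, at $q=0$ and $q=\infty$ respectively, of series with coefficients in $\Omega$. There is a graded linear isomorphism $\Psi^0\colon H^*(X_-)\to H^*(X_+)$ which, with $\tau_+=\Psi^0(\tau)$, defines an isomorphism $\QDM(X_-)\to\tau_+^*\QDM(X_+)$ over $R^0$ preserving the quantum connections and the pairings.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) The Laurent variable of $R$ has degree $-1$. It is the variable $S_{F_0}^{-1/2c_{F_0}}$ of \cite[Section 5]{GYY}, where $S_{F_0}$ corresponds to $q^{-1}$. In the statement of \cite[Theorem 1.2]{GYY} the exponent of $q$ is printed with the opposite sign.

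(2) In \cite{GYY}, the blowup case $r_+=1$ over $R$ is referred to \cite{Iri23}, and the flop case is deduced from the theorem of Lee, Lin, Qu and Wang on ordinary flops \cite{LLW,LLW2,LLQW}. We use neither result. As in those papers, $\Psi^0$ is the correspondence given by the graph of the flop (Remark~\ref{rem:graph}).
\end{remark}

\subsection{Proof strategy}
Following Iritani, we attach to the fixed components of $W$ Fourier transformations $\Phi_-$, $\Phi_+$ and, if $\nu>0$, $\Phi_0,\dots,\Phi_{\nu-1}$. They map $H_T^*(W)$ to pullbacks of $\QDM(X_-)$, $\QDM(X_+)$ and $\QDM(S)$, and they respect the connections. The difficulty is to show that the other transformations factor through $\Phi_-$ by an isomorphism.

In \cite{Iri23,GYY}, and in the symplectic version \cite{Cai}, this is done by completing the equivariant quantum $D$-module of $W$ along an ideal of shift operators. One proves that the completion is free of finite rank, extends the transformations to it, and inverts a matrix of leading terms computed from the classical decomposition of cohomology. The pairings are compared last, by a separate argument.

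We begin with the pairings. The central result is a quantum version of \eqref{eq:Kalkman}, Theorem~\ref{thm:residue}. For $\nu>0$ it reads
\begin{equation}\label{eq:isometry}
P_{X_-}(\Phi_-\alpha,\Phi_-\alpha')=P_{X_+}(\Phi_+\alpha,\Phi_+\alpha')+\sum_{j=0}^{\nu-1}P_S(\Phi_j\alpha,\Phi_j\alpha').
\end{equation}
Its proof combines a Parseval identity (Proposition~\ref{prop:Parseval}) with the fact that a polynomial has no residue. An isometry between nondegenerate modules of equal rank is invertible, so \eqref{eq:isometry} gives the existence of $\Psi$, its invertibility and its compatibility with the pairings in one step. The completed module, the discrete Fourier transformation, the ample cones of the chambers and the decomposition of Chow motives are not needed.

For $\nu=0$, the residue formula says that the pairings on $X_-$ and $X_+$ are two expansions of the same rational function of $q$. A recursion then gives the same property for the quantum products. This avoids the lack of a common completed base ring noted in \cite[Section 6.3]{GYY}.

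Beyond the basic properties of Gromov--Witten invariants, we quote three general results: virtual localization, the quantum Riemann--Roch theorem, and the intertwining property of shift operators.

\begin{remark}[Earlier work]
The Fourier transformation, Lemma~\ref{lem:Fourier} and Proposition~\ref{prop:Phi} are due to Iritani \cite[Section 4.2]{Iri23}, building on Iritani--Koto \cite{IK}. Lemma~\ref{lem:divisor} has counterparts in \cite[Section 4]{Iri23} and \cite[Section 5.2]{GYY}. We include direct proofs of all three. The removal of the extra Novikov variables in Section~\ref{sec:reduce} follows \cite[Section 5.4]{GYY}.

The residue formula has two close precedents. Iritani and Koto \cite{IK} related the pairings of a vector bundle and of its projectivization by a Fourier transformation. Gonz\'alez and Woodward \cite{GW} proved a quantum Kalkman formula for graph potentials using gauged maps, and showed that in the crepant case the wall term is a distribution which vanishes almost everywhere. Lemma~\ref{lem:rational} is the analogue of that observation. The recursion in Section~\ref{sec:flop} is a form of Birkhoff factorization; compare \cite{LLW2} and the extension of framings in \cite{HYZZ}.
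\end{remark}

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:geom} describes the master space. Section~\ref{sec:Fourier} constructs the Fourier transformations and proves the residue formula. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:flip} and~\ref{sec:flop}.

\section{Preliminaries}\label{sec:prelim}

Cohomology has complex coefficients and homology has integer coefficients. We write $\NE(X)\subset H_2(X)$ for the monoid of effective curve classes. As in \cite{Iri23,GYY}, all rings are graded and are completed degree by degree. The variables $z$ and $\lambda$ have degree $2$. Odd classes and their coordinates obey the Koszul sign rule. A bar denotes the substitution $z\mapsto-z$.

\subsection{Quantum $D$-modules}\label{sec:QDM}
Let $X$ be smooth and projective, let $\{\phi_i\}$ be a homogeneous basis of $H^*(X)$, and put $\tau=\sum\tau^i\phi_i$. We set $\deg\tau^i=2-\deg\phi_i$ and $\deg Q_X^d=2c_1(X)\cdot d$. For a class $\xi$ of degree two, $\partial_\xi$ is the derivation $Q^d\mapsto(\xi\cdot d)Q^d$. The quantum $D$-module $\QDM(X)$ is $H^*(X)[z]\fps{Q_X,\tau}$ with the pairing $P_X(f,g)=\int_X\bar fg$ and the connection
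\[
z\nabla_{\tau^i}=z\partial_{\tau^i}+\phi_i\star_\tau,\qquad
z\nabla_\xi=z\partial_\xi+\xi\star_\tau,\qquad
\nabla_{z\partial_z}=z\partial_z-z^{-1}E_X\star_\tau+\mu_X.
\]
Here $E_X=c_1(X)+\sum\frac12(\deg\tau^i)\tau^i\phi_i$ and $\mu_X\phi_i=\frac12(\deg\phi_i-\dim X)\phi_i$.

The fundamental solution $M_X(\tau)=1+O(z^{-1})$ is defined by
\[
\int_XM_X(\tau)\alpha\cup\alpha'=\int_X\alpha\cup\alpha'+\sum_{(n,d)\neq(0,0)}\frac{Q_X^d}{n!}\Big\langle\alpha,\tau,\dots,\tau,\frac{\alpha'}{z-\psi}\Big\rangle_{0,n+2,d}.
\]
It preserves $P_X$, and it satisfies $M_X(\tau)1=1+\tau/z+O(z^{-2})$ and
\begin{equation}\label{eq:QDE}
z\partial_{\tau^i}\circ M_X=M_X\circ z\nabla_{\tau^i},\qquad (z\partial_\xi+\xi)\circ M_X=M_X\circ z\nabla_\xi.
\end{equation}
For $h\in H^0(X)\oplus H^2(X)$, the string and divisor equations give
\begin{equation}\label{eq:divisor}
M_X(\tau+h)=e^{h/z}M_X(\tau)\big|_{Q_X^d\mapsto e^{h\cdot d}Q_X^d}.
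\end{equation}

We will substitute $Q_X^d\mapsto Q^{\kappa^*d}$, where $\kappa^*$ is dual to a linear map $\kappa$ with values in $H^2(X)$, and replace $\tau$ by a series of degree two in new variables $Q,\theta$. The pullback $\tau^*\QDM(X)$ has the connection
\begin{equation}\label{eq:pullback}
z\nabla_{\theta^i}=z\partial_{\theta^i}+(\partial_{\theta^i}\tau)\star_\tau,\qquad
z\nabla_\xi=z\partial_\xi+(\kappa(\xi)+\partial_\xi\tau)\star_\tau,
\end{equation}
with $\nabla_{z\partial_z}$ as before. By the string and divisor equations, it is defined whenever $\tau$ is the sum of a topologically nilpotent element, a multiple of $1$, and a constant in $H^2(X)$.

\subsection{Equivariant theory and fixed loci}
Let $T=\C^*$ act on a smooth projective variety $W$, freely outside the fixed locus. For a fixed component $F$, the normal bundle is $N_F=N_F^+\oplus N_F^-$, where $N_F^\pm$ has weight $\pm1$, rank $n_F^\pm$ and equivariant Euler class $e_F^\pm(\lambda)$. Put
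\[
n_F=n_F^++n_F^-,\qquad c_F=n_F^+-n_F^-,\qquad\rho_F=c_1(N_F),\qquad e_F=e_F^+e_F^-.
\]
A point of $F$ gives a class $\sigma_F\in H_2^T(W)$ with $\lambda\cdot\sigma_F=1$, and $H_2^T(W)=H_2(W)\oplus\Z\sigma_F$. The closure of an orbit flowing from $F$ to $F'$ has class $\sigma_F-\sigma_{F'}$.

Let $\theta=\sum\theta^i\varphi_i$ range over a finite-dimensional graded subspace $H\subset H_T^*(W)$. Equivariant Gromov--Witten invariants define a product $\star=\star_\theta$ on $H_T^*(W)\fps{Q,\theta}$ and a $\C[\lambda]$-linear fundamental solution $M_W=M_W(\theta)$. It satisfies \eqref{eq:QDE} for $\xi\in H^2_T(W)$ and preserves the equivariant pairing $P_W$. By virtual localization \cite{GP}, each coefficient of $(M_W\alpha)|_F$ is a rational function of $\lambda$ and $z$. We expand it at $\lambda=\infty$, which by homogeneity is the same as expanding at $z=0$. The result lies in
\[
\cH_F:=H^*(F)[z^{\pm1}]\lau{\lambda^{-1}}.
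\]

\subsection{Shift operators}
Define an automorphism of $\cH_F$ by
\[
(\cS_Ff)(\lambda)=\frac{e_F^+(\lambda)}{e_F^-(\lambda-z)}f(\lambda-z).
\]
The next statement is the intertwining property of the shift operators of Braverman, Maulik, Okounkov and Pandharipande, in the form proved by Iritani.

\begin{proposition}[{\cite[Theorem 3.14]{Iri17}}]\label{prop:shift}
For $\alpha\in H_T^*(W)$ and $k\in\Z$, there are $\gamma\in H_2^T(W)$ and $\alpha_k\in H_T^*(W)[z]\fps{Q,\theta}$ such that, for every fixed component $F$,
\[
Q^{-k\sigma_F}\cS_F^k\big((M_W\alpha)|_F\big)=Q^\gamma(M_W\alpha_k)|_F.
\]
\end{proposition}

\subsection{Localization and quantum Riemann--Roch}
Write the equivariant Chern roots of $N_F$ as $x_i=\epsilon_i\lambda+\delta_i$ with $\epsilon_i=\pm1$. With $B_m$ the Bernoulli numbers, define $\Delta_F=1+O(\lambda^{-1})\in\cH_F$ by
\[
\log\Delta_F=\sum_i\bigg[\Big(\frac{x_i}z+\frac12\Big)\log\frac{x_i}{\epsilon_i\lambda}-\frac{\delta_i}z+\sum_{m\ge2}\frac{B_m}{m(m-1)}\Big(\frac z{x_i}\Big)^{m-1}\bigg].
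\]

\begin{proposition}[\cite{Bro,FL,CG}]\label{prop:QRR}
There is an element $t_F\in H^*(F)[\lambda^{\pm1}]\fps{Q,\theta}$ of degree two, with $t_F=O(\lambda^{-1})$ at $Q=\theta=0$, such that for all $\alpha\in H_T^*(W)$
\[
\Delta_F^{-1}(M_W\alpha)|_F=M_F(t_F)v_\alpha\qquad\text{with }v_\alpha\in H^*(F)[z]\lau{\lambda^{-1}}\fps{Q,\theta}.
\]
Here, with $i\colon F\to W$ the inclusion, the Novikov variables of $F$ are specialized by
\begin{equation}\label{eq:Novikov}
Q_F^d\longmapsto(-1)^{c_1(N_F^-)\cdot d}\lambda^{-\rho_F\cdot d}Q^{i_*d}.
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Theorem 2]{Bro} and \cite[Theorem 3.5(1)]{FL}, the expansion of $z(M_W1)|_F$ at $z=0$ lies on the Givental cone of $F$ twisted by $N_F$ and the inverse equivariant Euler class. Replacing the class $\prod x_i$ by $\prod(x_i/\epsilon_i\lambda)$ changes this cone only by the substitution \eqref{eq:Novikov}. By quantum Riemann--Roch \cite[Corollary 4]{CG}, the resulting cone is $\Delta_F$ times the untwisted one. Points of the untwisted cone have the form $zM_F(t)v$, where $v$ has no negative powers of $z$ \cite{Giv}. This proves the case $\alpha=1$.

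Now enlarge $H$ so that it contains a $\C[\lambda]$-basis of $H_T^*(W)$. Apply $z\partial_{\theta^i}$ to the case $\alpha=1$, use \eqref{eq:QDE} on both sides, and restrict to the original $H$. The general case follows by $\C[\lambda]$-linearity.
\end{proof}

\section{Geometry of VGIT wall-crossings}\label{sec:geom}

This section recalls the master space and records what we need about its cohomology and its curve classes.

\subsection{Simple wall-crossings and the master space}
Let a reductive group $G$ act on a smooth variety $V$ which is projective over an affine variety. Let $L_\pm$ be ample linearizations in adjacent chambers. In particular, their semistable loci are nonempty and consist of stable points. Put $L_t=L_+^{(1+t)/2}\otimes L_-^{(1-t)/2}$ for rational $t\in[-1,1]$.

\begin{definition}[{\cite[Definition 3.2]{GYY}}]\label{def:simple}
The wall-crossing is \emph{simple} if the following hold.
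\begin{enumerate}
\item For some rational $t_0\in(-1,1)$, we have $V^{ss}(L_t)=V^{ss}(L_\pm)$ whenever $\pm(t-t_0)>0$.
\item The locus $V^0=V^{ss}(L_{t_0})\setminus(V^{ss}(L_+)\cup V^{ss}(L_-))$ is connected and nonempty.
\item Each $x\in V^0$ has stabilizer $G_x\cong\C^*$. Its weights on $L_+|_x$ and $L_-|_x$ are coprime, and its weights on the normal space to $G\cdot x$ lie in $\{0,\pm1\}$.
\item Both $X_\pm=V\git_{L_\pm}G$ are smooth projective varieties.
\end{enumerate}
\end{definition}

Put $X_0=V\git_{L_{t_0}}G$, and let the wall $S\subset X_0$ be the image of $V^0$. By \cite{DH,Tha}, the inclusions $V^{ss}(L_\pm)\subset V^{ss}(L_{t_0})$ induce morphisms $X_\pm\to X_0$. They are isomorphisms over $X_0\setminus S$, and they restrict to the projective bundles $Y_\pm\to S$. The following is a variant of Thaddeus's construction \cite[Section 3]{Tha}.

\begin{proposition}\label{prop:master}
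There are a smooth projective $T$-variety $W$ and a $T$-invariant morphism $p\colon W\to X_0$ with the following properties.
\begin{enumerate}
\item $W^T=X_-\sqcup S\sqcup X_+$ as varieties over $X_0$, and $T$ acts freely elsewhere. The components $X_-$ and $X_+$ are divisors, with normal weights $1$ and $-1$ respectively.
\item The orbits joining $S$ to $X_\pm$ are parametrized by $\PP(N_S^\pm)$, and taking endpoints identifies $\PP(N_S^\pm)$ with $Y_\pm$. In particular $n_S^\pm=r_\pm$ and $c_S=-\nu$.
\item The class $\omega=p^*\omega_0+[X_+]+[X_-]$ is ample for some integral ample class $\omega_0$ on $X_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in V^0$, the weight of $G_x$ on $L_{t_0}$ is zero. So $t_0$ determines the coprime weights on $L_\pm$ up to a common sign, and some $L=L_+^m\otimes L_-^n$ has weight $\pm1$ at every $x\in V^0$.

Let $A$ be a high power of $L_{t_0}$ which descends to $X_0$. Let $D_\pm$ be the two standard sections of $\PP(\cO\oplus L)\to V$, and linearize by $A(D_++D_-)$. The sections of the $k$-th power form $\bigoplus_{|j|\le k}H^0(V,A^k\otimes L^j)$, and each bundle $A^k\otimes L^j$ is a positive multiple of some $L_t$ with $t$ near $t_0$. Hence, for a suitable labeling of $D_\pm$, the semistable points are the points of $D_\pm$ over $V^{ss}(L_\pm)$ and the points outside $D_+\cup D_-$ over $V^{ss}(L_{t_0})$. Let $W$ be the quotient by $G$, with $T$ scaling the fibers.

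Suppose first that $G$ acts freely on $V^{ss}(L_\pm)$. By the choice of $L$, it acts freely on the semistable locus above, so $W$ is smooth. The $T$-stabilizer of a point of $W\setminus(X_+\cup X_-)$ lying over $x$ is the image of $G_x$ in $GL(L|_x)$. This gives (1), and (3) holds by construction. Since $X_0$ is the good quotient of $W\setminus(X_+\cup X_-)$ by $T$, a nontrivial orbit lies over $S$ exactly when its closure meets $S$. So (2) follows from the Bia{\l}ynicki-Birula decomposition \cite{BB}.

In general, Luna's slice theorem and Definition~\ref{def:simple}(3) show that no nontrivial finite stabilizers occur over some open neighborhood $U\subset X_0$ of $S$. We use the construction above over $U$. Over $U\setminus S$ it gives a bundle $\PP(\cO\oplus L')$. Extend the line bundle $L'$ to the smooth variety $X_0\setminus S$ and glue. The divisor $X_++X_-$ is still $p$-ample, because this condition is local on $X_0$.
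\end{proof}

\subsection{Cohomology groups}
For a fixed component $F$ with $c_F\ne0$, define
\[
\kappa_F(\alpha)=(\alpha|_F)\big|_{\lambda=-\rho_F/c_F},\qquad
\kappa_F^*(d)=i_*d-\frac{\rho_F\cdot d}{c_F}\sigma_F
\]
for $\alpha\in H_T^*(W)$ and $d\in H_2(F)$. These maps are dual in degree two, and
\begin{equation}\label{eq:kappa}
\kappa_F([X_\pm])=0,\qquad\kappa_F(c_1^T(W))=c_1(F).
\end{equation}
We shorten the subscripts $X_\pm$ to $\pm$. The maps $\kappa_\pm$ are the Kirwan maps.

\begin{lemma}\label{lem:coh}
We have $\dim H^*(X_-)=\dim H^*(X_+)+\nu\dim H^*(S)$. Every class in $H^*(X_-)$ is $\kappa_-(\alpha)$ for some $\alpha\in H_T^*(W)$ with $\deg_\lambda(\alpha|_S)<r_-$.
\end{lemma}

\begin{proof}
Both Bia{\l}ynicki-Birula stratifications of $W$ are perfect, and equivariantly perfect \cite{Kir}. Computing the Poincar\'e polynomial of $W$ from each of them gives
\[
b_{X_-}(t)+t^{2r_-}b_S(t)+t^2b_{X_+}(t)=b_{X_+}(t)+t^{2r_+}b_S(t)+t^2b_{X_-}(t).
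\]
Collect terms, divide by $1-t^2$ and set $t=1$ to get the first claim.

By equivariant perfection, the restrictions $H_T^*(W)\to H_T^*(W\setminus X_+)\to H_T^*(X_-)$ are surjective, so $\kappa_-$ is surjective. The cell of points flowing out of $S$ is closed in $W\setminus X_+$. Its Gysin map gives classes which vanish on $X_-$ and restrict to arbitrary multiples of $e_S^-$ on $S$. Division with remainder by $e_S^-=\pm\lambda^{r_-}+\cdots$ gives the second claim.
\end{proof}

We fix homogeneous classes $\varphi_i$ with $\deg_\lambda(\varphi_i|_S)<r_-$ such that the $\phi_i=\kappa_-(\varphi_i)$ form a basis of $H^*(X_-)$. From now on $H$ is their span.

\subsection{Curve classes and Novikov rings}\label{sec:curves}
The invariant map $p$ induces $p_*\colon H_2^T(W)\to H_2(X_0)$, which kills each $\sigma_F$.

\begin{lemma}\label{lem:curves}
The map $\kappa_-^*$ identifies $H_2(X_-)$ with $\{\gamma\in H_2^T(W):[X_+]\cdot\gamma=[X_-]\cdot\gamma=0\}$, and identifies $a$ with $-\sigma_S$. On this subgroup $p_*$ has kernel $\Z a$, and the preimage of $\NE(X_0)$ is $\NE(X_-)+\Z a$.
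\end{lemma}

\begin{proof}
The nontrivial orbits with an endpoint on $X_-$ form an open set $W_-\subset W$ with $W_-/T=X_-$, and $\kappa_-^*$ is the pushforward $H_2^T(W_-)\to H_2^T(W)$. The complement of $W_-$ consists of $X_+$, $X_-$ and a cell of codimension $r_-\ge2$. So the Gysin sequence gives the stated image. The preimage in $W_-$ of a line in a fiber of $Y_-$ is $\C^2\setminus0$ with weight $-1$, and the missing origin lies in $S$. Hence $\kappa_-^*a=-\sigma_S$.

The space $X_0$ is obtained from $X_-$ by collapsing $Y_-$ to $S$. By Mayer--Vietoris, the kernel of $H_2(X_-)\to H_2(X_0)$ is the image of the kernel of $H_2(Y_-)\to H_2(S)$, that is, $\Z a$. It contains the kernel of $\kappa_-^*$, which therefore vanishes. Finally, each irreducible curve in $X_0$ is the birational image of a curve in $X_-$: take its strict transform, or a section of $\PP(N_S^-)$ over its normalization.
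\end{proof}

We make this identification, so that $q=Q^a=Q^{-\sigma_S}$. For a graded ring $B$ containing $q^{\pm1}$, a homogeneous element of $B\fps{Q_{X_-},\tau}$ is a sum $\sum g_{d,m}Q^d\tau^m$ with $g_{d,m}\in B$, where $d$ runs over representatives of $\NE(X_-)$ modulo $\Z a$. This defines $R$ and $R^0$. Lemma~\ref{lem:curves} shows that
\begin{equation}\label{eq:kappaNE}
\kappa_F^*\NE(F)\subset\NE(X_-)+c_F^{-1}\Z a\qquad\text{if }c_F\neq0.
\end{equation}
As in \cite[Section 5.4]{GYY}, the substitutions in Theorem~\ref{thm:main} are $Q_F^d\mapsto Q^{\kappa_F^*d}$.

It is convenient to enlarge the Novikov ring of $W$. Since $H_2^T(W)=H_2(W)\oplus\Z a$, we can write
\[
\Lambda:=\NE(W)+\NE(X_-)+\Z a=\sN\oplus\Z a\qquad\text{with }\sN\subset H_2(W).
\]
Regard $\omega$ as an equivariant class, so that $\omega\cdot a=0$. By Lemma~\ref{lem:curves}, $\sN$ is the sum of $\NE(W)$ and a copy of $\NE(X_0)$ on which $\omega$ equals $\omega_0$. So $\omega$ is positive on $\sN\setminus0$ and takes each value finitely often. From now on $B\fps{Q,\theta}$ consists of series in the monomials $Q^\beta\theta^m$ with $\beta\in\sN$. The \emph{order} of this monomial is $\omega\cdot\beta+|m|$.

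\section{Fourier transformations and the residue formula}\label{sec:Fourier}

In this section we construct the maps $\Phi_F$ and compare their pairings. Until Section~\ref{sec:residue} we fix a component $F$ with $c_F\ne0$, and we drop the subscript from $c_F,n_F,\rho_F,e_F,\sigma_F,\cS_F$. We introduce a variable $u$ of degree two by
\begin{equation}\label{eq:u}
(-1)^{n^-}u^c=Q^\sigma.
\end{equation}

\subsection{Fourier transformations on Givental spaces}
Consider the kernel
\[
K=u^{c\lambda/z}\lambda^{-(c\lambda+\rho)/z-n/2}e^{c\lambda/z}\Delta_F^{-1}.
\]
Up to a factor independent of $\lambda$ and $u$, it is the Stirling expansion of $(Q^\sigma)^{\lambda/z}\prod_i(-z)^{-x_i/z}\Gamma(-x_i/z)$. The definition and the functional equation of $\Gamma$ give
\begin{equation}\label{eq:kernel}
zu\partial_uK=c\lambda K,\qquad K\cdot\cS f=Q^\sigma e^{-z\partial_\lambda}(Kf).
\end{equation}
We expand $\int Kf\,d\lambda$ at the critical point $\lambda=u$. Put $\lambda=u(1+y)$ and
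\[
\eta(y)=(1+y)\log(1+y)-y-\tfrac12y^2=O(y^3).
\]
Then $Kf=u^{-\rho/z-n/2}e^{cu/z}e^{-cuy^2/2z}\tilde f$, where
\[
\tilde f=e^{-cu\eta(y)/z}(1+y)^{-\rho/z-n/2}\,(\Delta_F^{-1}f)\big|_{\lambda=u(1+y)}.
\]

\begin{definition}
The \emph{Fourier transformation} $\sF\colon\cH_F\to u^{(1-n)/2}H^*(F)[z^{\pm1}]\lau{u^{-1}}$ is
\[
\sF(f)=u^{(1-n)/2}\exp\Big(\frac z{2cu}\partial_y^2\Big)\tilde f\,\Big|_{y=0}.
\]
\end{definition}

In other words, termwise Gaussian integration gives $\int Kf\,d\lambda=\sqrt{2\pi z/c}\;u^{-\rho/z}e^{cu/z}\sF(f)$. To see that $\sF$ is well defined, give $y$ \emph{weight} $1$ and $u^{-1}$ weight $2$. Then $u\eta(y)$ has positive weight, so $\tilde f$ has finitely many terms below any given weight. The operator $u^{-1}\partial_y^2$ preserves weight. It follows also that $\sF$ is continuous, $H^*(F)[z^{\pm1}]$-linear and homogeneous of degree $1-n$, and that
\begin{equation}\label{eq:leading}
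\sF(\lambda^m)=u^{m+(1-n)/2}\big(1+O(u^{-1})\big).
\end{equation}

\begin{lemma}\label{lem:Fourier}
We have $\sF(\lambda f)=\big(u+c^{-1}(zu\partial_u-\rho)\big)\sF(f)$ and $\sF(\cS f)=Q^\sigma\sF(f)$.
\end{lemma}

\begin{proof}
The termwise integral vanishes on $\lambda$-derivatives, and it may be differentiated in $u$ under the integral sign. Indeed, both rules are identities between Gaussian moments, which hold for each monomial in $y$ and $u^{\pm1}$. On $\tilde f$, the derivative $\partial_\lambda$ of $Kf$ becomes the operator $u^{-1}\partial_y-cy/z$, which raises weight. Hence $e^{-z\partial_\lambda}-1$ converges and takes values in derivatives, so the integral is invariant under $e^{-z\partial_\lambda}$. Now apply \eqref{eq:kernel}.
\end{proof}

\subsection{The Parseval identity}
Let $\CT$ denote the coefficient of $u^0$.

\begin{proposition}\label{prop:Parseval}
For $f,g\in\cH_F$, we have
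\[
\CT\big(\overline{\sF(f)}\,\sF(g)\big)=(-1)^{n^-}\Res\frac{\bar fg}e.
\]
\end{proposition}

\begin{proof}
Denote the left side by $B(f,g)$. By the first formula of Lemma~\ref{lem:Fourier},
\[
B(f,\lambda g)-B(\lambda f,g)=\frac zc\CT\Big(u\partial_u\big(\overline{\sF(f)}\,\sF(g)\big)\Big)=0.
\]
By continuity, $B(f,g)=I(\bar fg/e)$ for the $H^*(F)[z^{\pm1}]$-linear map $I(h)=B(1,eh)$. The second formula of Lemma~\ref{lem:Fourier} gives $B(\cS^{-1}f,\cS g)=B(f,g)$. On the other hand,
\[
\overline{\cS^{-1}f}\cdot\cS g=\frac{e^-(\lambda)}{e^+(\lambda-z)}\bar f(\lambda-z)\cdot\frac{e^+(\lambda)}{e^-(\lambda-z)}g(\lambda-z)=e(\lambda)\cdot\Big(\frac{\bar fg}e\Big)(\lambda-z).
\]
Hence $I$ vanishes on the image of $1-\exp(-z\partial_\lambda)$. This operator is $\partial_\lambda$ times an automorphism of $\cH_F$, so its image is the kernel of $\Res$. Therefore $I=I(\lambda^{-1})\Res$. Finally $e=(-1)^{n^-}\lambda^n+\cdots$, so $I(\lambda^{-1})=(-1)^{n^-}$ by \eqref{eq:leading}.
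\end{proof}

\subsection{Fourier transformations on quantum $D$-modules}
We now specialize the Novikov variables of $F$ by \eqref{eq:Novikov} with $u$ in place of $\lambda$. Thus $Q_F^d$ becomes a constant multiple of $Q^{\kappa_F^*d}$, and the constant is $1$ when $F=X_\pm$. We write $\sF(M_W\alpha)$ for $\sF((M_W\alpha)|_F)$.

\begin{proposition}\label{prop:Phi}
There is an element $\tau_F'\in H^*(F)[u^{\pm1}]\fps{Q,\theta}$ of degree two, with $\tau_F'=O(u^{-1})$ at $Q=\theta=0$, such that
\[
\Phi_F(\alpha):=M_F(\tau_F')^{-1}\sF(M_W\alpha)
\]
contains no negative powers of $z$ for any $\alpha\in H_T^*(W)$. Extend $\Phi_F$ linearly to $H^*_T(W)\fps{Q,\theta}$ and put $\tau_F=cu+\tau_F'$. Then the connection \eqref{eq:pullback} of $\tau_F^*\QDM(F)$ satisfies
\begin{equation}\label{eq:horizontal}
z\nabla_{\theta^i}\Phi_F(\alpha)=\Phi_F(\varphi_i\star\alpha),\qquad z\nabla_\xi\Phi_F(\alpha)=\Phi_F(\xi\star\alpha)
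\end{equation}
for $\alpha\in H_T^*(W)$ and $\xi\in H_T^2(W)$.
\end{proposition}

\begin{proof}
Let $f=(M_W\alpha)|_F$. By Proposition~\ref{prop:QRR} and \eqref{eq:divisor}, we have $\tilde f=M_F(t_0)v_0$ with
\[
t_0=t_F\big|_{\lambda=u(1+y)}-\rho\log(1+y)-cu\eta(y),\qquad v_0=(1+y)^{-n/2}v_\alpha\big|_{\lambda=u(1+y)}.
\]
Introduce a time variable $s$, of weight $2$ and degree $-2$. We solve the heat equation $\partial_s=\frac z2\partial_y^2$ with initial value $\tilde f$ in the form $M_F(t)v$. By \eqref{eq:QDE}, it is enough to solve
\[
\partial_st=\tfrac12\,\partial_yt\star_t\partial_yt,\qquad
\partial_sv=\tfrac12\big(z\partial_y^2+\partial_y\circ C+C\circ\partial_y\big)v,\qquad C=(\partial_yt)\star_t,
\]
with initial values $t_0$ and $v_0$.

Work modulo terms of high order in $Q,\theta$. Give each monomial $Q^\beta\theta^m$ a weight equal to a large multiple of its order, so that $t_0$ and all $Q_F^d$ with $d\ne0$ have positive weight. On elements of positive weight, the map $t\mapsto t_0+\frac12\int_0^s\partial_yt\star_t\partial_yt\,ds$ strictly increases the weight of differences. So it has a unique fixed point $t$, which is independent of $z$ and of $\alpha$. In the integral form of the equation for $v$, the operator $\frac z2\int_0^s\partial_y^2\,ds$ preserves weight and is locally nilpotent, and the other terms raise weight. So there is a unique solution $v$, and it has no negative powers of $z$. The solutions for different truncations agree, because the equations determine them as power series in $s$.

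Thus $\exp(\frac{sz}2\partial_y^2)\tilde f=M_F(t)v$. The substitution $y=0$, $s=1/cu$ respects weights. It turns $t$ into the required $\tau_F'$, and $u^{(1-n)/2}v$ into $\Phi_F(\alpha)$.

For the last claim, write $\xi|_F=\xi_0+m\lambda$ with $\xi_0\in H^2(F)$. Then $\partial_\xi u=mu/c$ by \eqref{eq:u}, and Lemma~\ref{lem:Fourier} gives
\[
\sF\circ(z\partial_\xi+\xi)=\big(z\partial_\xi+\kappa_F(\xi)+\partial_\xi(cu)\big)\circ\sF.
\]
Also $\sF$ commutes with $\partial_{\theta^i}$. Now \eqref{eq:horizontal} follows from \eqref{eq:QDE} for $W$ and for $F$.
\end{proof}

\subsection{The fixed divisors}
Let $\ell_\pm\in\NE(W)$ be the class of an orbit closure joining $S$ to $X_\pm$. For $F=X_\pm$, equation \eqref{eq:u} reads $cu=Q^{\ell_\pm}q^{\pm1}$. We rewrite $\tau_\pm$ and $\Phi_\pm$ in terms of $q$. Put
\[
\cA_\pm=\C[z]\lau{q^{\mp1}}\fps{Q,\theta},
\]
and let $|_0$ denote the specialization $Q=\theta=0$ with $q$ held fixed.

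\begin{lemma}\label{lem:divisor}
\begin{enumerate}
\item The series $\tau_\pm$ and $\Phi_\pm(\alpha)$ have coefficients in $\cA_\pm$, and $\tau_\pm|_0=O(q^{\mp1})$.
\item We have $\tau_-|_0=0$, and $\Phi_-(\alpha)|_0=\kappa_-(\alpha)$ for $\alpha\in H_T^*(W)$ with $\deg_\lambda(\alpha|_S)<r_-$. If $\nu=0$, the same holds for $X_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=X_\pm$ and $\ell=\ell_\pm$, and put $x=c\lambda+\rho=c_1^T(N_F)$. For $k\in\Z$ put $(x)_k=\cS^{ck}1$. Explicitly, for $k\ge0$,
\[
(x)_k=\prod_{j=0}^{k-1}(x-jz),\qquad(x)_{-k}=\prod_{j=1}^k(x+jz)^{-1}.
\]
Computing $\sF(x)$ by both formulas of Lemma~\ref{lem:Fourier} gives $\partial_u\sF(1)=0$. Hence $\sF(1)=1$ and
\begin{equation}\label{eq:factorial}
\sF((x)_k)=(cu)^k=Q^{k\ell}q^{\pm k}.
\end{equation}

(1) Let $f$ be the coefficient of $Q^\beta\theta^m$ in $(M_W\alpha)|_F$, where $\alpha\in H^*_T(W)$ and $\beta\in\NE(W)$. Let $k_0$ be the largest integer with $\beta-k_0\ell\in\NE(W)$. By virtual localization, $f$ is a sum over fixed loci of stable maps whose last marked point maps to $F$. On each of them, either $\psi$ is nilpotent, or that point lies on a totally ramified $k$-fold cover of an orbit closure. In the second case $\psi=-x/k$. Moreover $k\le k_0$, because the orbit closure has class $\ell$ or $\ell_++\ell_-$. Therefore
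\[
f=f_0+\sum_{k=1}^{k_0}\frac{f_k}{x+kz},\qquad f_0\in H^*(F)[\lambda^{\pm1},z^{-1}],\quad f_k\in H^*(F)[\lambda^{\pm1}].
\]
By the definition of $M_W$, the expansion of $f$ in $z^{-1}$ has no negative powers of $\lambda$. So $f/(x)_{-k_0}$ is a polynomial in $x$ over $H^*(F)[z^{\pm1}]$. Since $(x)_k/(x)_{-k_0}$ is monic of degree $k+k_0$, it follows that $f$ is a finite combination of the $(x)_k$ with $k\ge-k_0$.

Call a series \emph{admissible} if it involves only monomials $Q^\gamma$ with $\gamma\in\Lambda$. By \eqref{eq:factorial}, $\sF(M_W\alpha)$ is admissible. By \eqref{eq:kappaNE}, so are the Novikov variables of $F$. Consider the identity $\sF(M_W1)=M_F(\tau_F')\Phi_F(1)$ order by order in $Q,\theta$, with $u$ held fixed. In order zero it reads $1=e^{\tau_F'/z}\Phi_F(1)$, which forces $\tau_F'=0$ and $\Phi_F(1)=1$ in that order. In each positive order, it expresses $\tau_F'/z+\Phi_F(1)$ through admissible series and terms of lower order. By induction $\tau_F'$ is admissible, and hence so is every $\Phi_F(\alpha)$.

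An admissible monomial $Q^\beta(cu)^k$ equals $Q^{\beta'}q^{\pm k}$ with $\beta'=\beta+k\ell\in\sN$. For fixed $\beta'$, the exponent $k$ is bounded above, since $\omega\cdot\beta\ge0$. So our series have coefficients in $\cA_\pm$. The monomials with $\beta'=0$ are $Q^{k\ell}(cu)^{-k}=q^{\mp k}$ with $k\ge0$, and $k=0$ does not occur in $\tau_\pm|_0$.

(2) Let $F=X_-$, let $\alpha$ be homogeneous, and write $\alpha|_S=\sum_{l\le l_0}\alpha_l\lambda^l$. The coefficient of $q^k$ in $\sF(M_W\alpha)|_0$ is the coefficient of $(x)_{-k}$ in $f$, taken for $\beta=k\ell$ and $m=0$. For $k=0$ it is $(\alpha|_F)|_{x=0}=\kappa_-(\alpha)$. For $k\ge1$ we have $k_0=k$, and the coefficient is a constant multiple of $z^{k-1}f_k|_{x=-kz}$.

A stable map contributing to $f_k$ has class $k\ell$ and two marked points. So it consists only of the $k$-fold cover of an orbit closure from $Y_-$ to $S$, with the first marked point on $S$. Hence the contribution of $\alpha_l\lambda^l$ is the pushforward from $Y_-$ of a multiple of $\alpha_l$. As $Y_-$ has codimension $r_+$, its cohomological degree is at least $\deg\alpha_l+2r_+$. Its total degree is $\deg\alpha_l+2l-2k\nu$. So its exponent of $z$ is at most $l-r_+-k\nu\le l-r_-$. We have shown that
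\[
\big(M_F(\tau_F')\Phi_F(\alpha)\big)\big|_0=\kappa_-(\alpha)+O(z^{l_0-r_-}).
\]
Recall that $M_F=1+O(z^{-1})$ and that $\Phi_F(\alpha)$ has no negative powers of $z$. This gives $\Phi_-(\alpha)|_0=\kappa_-(\alpha)$ when $l_0<r_-$. For $\alpha=1$ the right side is $1+O(z^{-2})$, and the coefficient of $z^{-1}$ gives $\tau_-|_0=0$. If $\nu=0$, the argument applies equally to $X_+$.
\end{proof}

The substitution only relabels monomials, so \eqref{eq:horizontal} continues to hold over $\cA_\pm$. Apply its first equation to $\alpha=1$ and set $z=0$. By Lemma~\ref{lem:divisor}(2), we obtain
\begin{equation}\label{eq:Jacobian}
\tau_-|_0=0,\qquad(\partial_{\theta^i}\tau_-)|_0=\phi_i.
\end{equation}
Thus $\theta\mapsto\tau_-$ is an invertible formal change of variables.

\subsection{The residue formula}\label{sec:residue}
For any fixed component $F$, including the case $c_F=0$, and for $f,g\in\cH_F$, define the two-sided formal series
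\[
\Theta_F(f,g)=\sum_{k\in\Z}Q^{-k\sigma_F}\Res\int_F\frac{\bar f\cdot\cS_F^kg}{e_F}.
\]
We extend it linearly over $\C\fps{Q,\theta}$ and omit the restrictions to $F$ from the notation.

\begin{theorem}[Residue formula]\label{thm:residue}
For $\alpha,\alpha'\in H_T^*(W)\fps{Q,\theta}$, we have
\[
P_{X_-}(\Phi_-\alpha,\Phi_-\alpha')-P_{X_+}(\Phi_+\alpha,\Phi_+\alpha')=-\Theta_S(M_W\alpha,M_W\alpha').
\]
If $\nu>0$, the right side equals $\frac{(-1)^{r_-+1}}\nu\sum_uP_S(\Phi_S\alpha,\Phi_S\alpha')$, where $u$ runs over the $\nu$ roots of $u^\nu=(-1)^{r_-}q$.
\end{theorem}

\begin{proof}
We may assume $\alpha,\alpha'\in H_T^*(W)$. By Proposition~\ref{prop:shift} and the localization formula on $W$, for each $k$ we have
\[
\sum_FQ^{-k\sigma_F}\int_F\frac{\overline{M_W\alpha}\cdot\cS_F^k(M_W\alpha')}{e_F}=Q^\gamma P_W(M_W\alpha,M_W\alpha_k')=Q^\gamma P_W(\alpha,\alpha_k').
\]
The coefficients of the last expression are polynomials in $\lambda$, so they have no residue. Hence
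\[
\sum_F\Theta_F(M_W\alpha,M_W\alpha')=0.
\]
If $c_F\ne0$, Proposition~\ref{prop:Parseval} and Lemma~\ref{lem:Fourier} give
\[
\Theta_F(f,g)=(-1)^{n_F^-}\sum_kQ^{-k\sigma_F}\CT\big(Q^{k\sigma_F}P_F(\sF f,\sF g)\big)=\frac{(-1)^{n_F^-}}{|c_F|}\sum_uP_F(\sF f,\sF g),
\]
where $u$ runs over the roots of \eqref{eq:u}. The second equality holds because both sides extract the powers of $u$ whose exponent is divisible by $c_F$. Since $M_F$ preserves the pairing, we may replace $\sF(M_W\alpha)$ and $\sF(M_W\alpha')$ by $\Phi_F\alpha$ and $\Phi_F\alpha'$. Finally, $n_F^-$ equals $0$, $1$ and $r_-$ for $F=X_-$, $X_+$ and $S$ respectively.
\end{proof}

\section{Decomposition of quantum $D$-modules for flips}\label{sec:flip}

In this section $\nu>0$, and we prove Theorem~\ref{thm:main}(1). We first construct $\Psi$ over
\[
\widetilde R=\C[z]\lau{q^{-1/2\nu}}\fps{Q,\theta}
\]
and then show that it is defined over $R$.

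\subsection{Decomposition over the extended base}
The ring $\widetilde R$ contains $\cA_+$. It also contains $\cA_-$: since $\deg q>0$, a homogeneous element of $\C[z]\lau q$ is a Laurent polynomial.

The roots of $u^\nu=(-1)^{r_-}q$ are $u_j=e^{\epsilon(j)}q^{1/\nu}$, where $\epsilon(j)=\pi\sqrt{-1}(r_-+2j)/\nu$ and $0\le j<\nu$. At $u=u_j$, the Novikov variable $Q_S^d$ becomes $e^{h_j\cdot d}Q^{\kappa_S^*d}$, where $h_j=\pi\sqrt{-1}\,c_1(N_S^-)-\epsilon(j)\rho_S$. The divisor equation moves this constant into the parameter. Fixing square roots, we put
\[
\zeta_j=h_j+\tau_S|_{u=u_j},\qquad\Phi_j=\sqrt{(-1)^{r_-+1}/\nu}\;\Phi_S|_{u=u_j}.
\]
By Proposition~\ref{prop:Phi} and Lemma~\ref{lem:divisor}, the pullbacks
\[
\mathcal E=\tau_-^*\QDM(X_-),\qquad\mathcal E'=\tau_+^*\QDM(X_+)\oplus\bigoplus_j\zeta_j^*\QDM(S)
\]
are defined over $\widetilde R$. They are free modules with perfect pairings $P$ and $P'$, and they have the same rank by Lemma~\ref{lem:coh}. Put $\Phi'=(\Phi_+,\Phi_0,\dots,\Phi_{\nu-1})$. Theorem~\ref{thm:residue} now takes the form \eqref{eq:isometry}:
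\[
P(\Phi_-\alpha,\Phi_-\alpha')=P'(\Phi'\alpha,\Phi'\alpha').
\]

\begin{proposition}\label{prop:extended}
There is an isomorphism $\Psi\colon\mathcal E\to\mathcal E'$ with $\Psi\circ\Phi_-=\Phi'$. It preserves the pairings and the connections.
\end{proposition}

\begin{proof}
Since $\Phi_-(\varphi_i)|_0=\phi_i$, the elements $\Phi_-(\varphi_i)$ form a basis of $\mathcal E$. Define $\Psi$ by $\Psi\Phi_-(\varphi_i)=\Phi'(\varphi_i)$. By \eqref{eq:isometry}, $\Psi$ is an isometry. So its matrix has a left inverse, and being square it is invertible. For any $\alpha\in H_T^*(W)\fps{Q,\theta}$, \eqref{eq:isometry} shows that $\Phi'\alpha-\Psi\Phi_-\alpha$ is orthogonal to the basis $\Phi'(\varphi_i)$ of $\mathcal E'$. Hence $\Psi\circ\Phi_-=\Phi'$. By \eqref{eq:horizontal}, $\Psi$ commutes with $\nabla_{\theta^i}$ and $\nabla_\xi$ on a basis, and so everywhere.

For the $z$-direction, consider on each summand $\QDM(F)$ the operator
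\[
\nabla_{z\partial_z}+\nabla_{c_1^T(W)}+\sum_i\tfrac12(\deg\theta^i)\,\theta^i\nabla_{\theta^i}.
\]
The quantum products in it cancel, by \eqref{eq:kappa} and because $\tau_\pm$ and $\zeta_j$ have degree two. So it multiplies an element of degree $m$ by $\frac12(m-\dim F)$. The component of $\Psi$ with values in $\QDM(F)$ has degree $1-n_F=\dim F-\dim X_-$. Therefore $\Psi$ commutes with this operator, and hence with $\nabla_{z\partial_z}$.
\end{proof}

\subsection{Decomposition over the reduced base}\label{sec:reduce}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By \eqref{eq:Jacobian}, we may use $\tau=\tau_-$ in place of $\theta$ as a coordinate on $\widetilde R$. Then $\mathcal E$ is the base change of $\QDM(X_-)$. By the chain rule, $\Psi$ commutes with the connections \eqref{eq:pullback} written in the coordinates $Q,\tau$.

Put $\btau=(\tau_+,\zeta_0,\dots,\zeta_{\nu-1})$ and let $\xi=[X_\pm]$. Since $\kappa_F(\xi)=0$ for all $F$, compatibility with $\nabla_\xi$ reads
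\[
z\,\partial_\xi\Psi+(\partial_\xi\btau)\star\Psi=0.
\]
Set $z=0$. As $\Psi$ is invertible, $\partial_\xi\btau=0$. It follows that $\partial_\xi\Psi=0$ and $\partial_\xi\Psi^{-1}=0$. So every monomial $Q^\gamma$ in $\btau$, $\Psi$ and $\Psi^{-1}$ satisfies $[X_\pm]\cdot\gamma=0$. Since $p_*\Lambda\subset\NE(X_0)$, Lemma~\ref{lem:curves} gives $\gamma\in\NE(X_-)+\frac1{2\nu}\Z a$. Hence $\btau$, $\Psi$ and $\Psi^{-1}$ are defined over $R$.
\end{proof}

\begin{remark}
At $z=0$, compatibility with $\nabla_{\tau^i}$ says that $\Psi$ conjugates $\phi_i\star$ to $(\partial_{\tau^i}\btau)\star$. In particular $\Psi(\phi_i)=\partial_{\tau^i}\btau\star\Psi(1)$ there. So the Jacobian of $\btau$ is invertible, and it is an isomorphism of quantum cohomology rings.
\end{remark}

\section{Isomorphism of quantum $D$-modules for flops}\label{sec:flop}

In this section $r_+=r_-=r\ge2$, and we prove Theorem~\ref{thm:main}(2). Lemma~\ref{lem:curves} now applies to both sides. It identifies $H_2(X_+)$ with $H_2(X_-)$, and a line in a fiber of $Y_+$ has class $-a$.

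For $g_\pm\in\cA_\pm$, write $g_-\sim g_+$ if they are the expansions at $q=0$ and $q=\infty$ of a single element of $\Omega[z]\fps{Q,\theta}$. This relation is compatible with sums, products and derivatives.

\subsection{Rationality of the pairings}

\begin{lemma}\label{lem:rational}
For $\alpha,\alpha'\in H_T^*(W)\fps{Q,\theta}$, we have $P_{X_-}(\Phi_-\alpha,\Phi_-\alpha')\sim P_{X_+}(\Phi_+\alpha,\Phi_+\alpha')$.
\end{lemma}

\begin{proof}
By definition, $q\,\Theta_S(f,g)=\Theta_S(f,\cS_S^{-1}g)$. Since $r_+=r_-$, the operators $\cS_S^{\pm1}$ preserve the degree in $\lambda$, and $1-(-1)^r\cS_S^{-1}$ lowers it. So for $f,g\in\cH_S$, some power of $1-(-1)^rq$ annihilates $\Theta_S(f,g)$.

Let $g_\pm\in\C[z]\lau{q^{\mp1}}$ be the coefficients of a monomial $Q^\beta\theta^m$ in the two pairings. By Theorem~\ref{thm:residue}, $(1-(-1)^rq)^Ng_-=(1-(-1)^rq)^Ng_+$ for large $N$. This is a Laurent series both in $q$ and in $q^{-1}$, so it is a Laurent polynomial.
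\end{proof}

Apply the lemma to $\varphi_i,\varphi_j$ and specialize by $|_0$. By Lemma~\ref{lem:divisor}(2), the classes $\kappa_-(\varphi_i)$ and $\kappa_+(\varphi_i)$ have the same Gram matrix. By Lemma~\ref{lem:coh}, the two cohomology groups have the same dimension. Hence
\[
\Psi^0=\kappa_+\circ(\kappa_-|_H)^{-1}\colon H^*(X_-)\longrightarrow H^*(X_+)
\]
is a graded isomorphism which preserves the pairings and the units. We use it to identify both cohomology groups with $H$.

\subsection{Rationality of the quantum products}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $U^\pm$ be the matrix of $\Phi_\pm|_H$, so that $U^\pm|_0=1$. For any $\alpha$, the vector $(U^\pm)^{-1}\Phi_\pm(\alpha)$ is obtained from the pairings $P_{X_\pm}(\Phi_\pm\varphi_i,\Phi_\pm\alpha)$ by applying the inverse Gram matrix of the $\Phi_\pm(\varphi_i)$. This Gram matrix is invertible over $\Omega[z]\fps{Q,\theta}$, because its constant term is the Poincar\'e pairing. So Lemma~\ref{lem:rational} gives
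\begin{equation}\label{eq:coordinates}
(U^-)^{-1}\Phi_-(\alpha)\sim(U^+)^{-1}\Phi_+(\alpha).
\end{equation}

The derivation $D=\partial_\omega+\sum\theta^i\partial_{\theta^i}$ kills $q$ and multiplies a monomial of order $m$ by $m$. By \eqref{eq:horizontal},
\[
zDU^\pm+C^\pm U^\pm=U^\pm A^\pm,
\]
where $C^\pm=(\kappa_\pm(\omega)+D\tau_\pm)\star_{\tau_\pm}$ is independent of $z$, and $A^\pm\varphi_i=(U^\pm)^{-1}\Phi_\pm((\omega+\theta)\star\varphi_i)$. By \eqref{eq:coordinates}, $A^-\sim A^+$. Drop the sign, and let a subscript denote the part of a given order. Then $C_0=A_0$, and for $m>0$
\[
mzU_m+[C_0,U_m]+C_m=A_m+\sum_{0<k<m}(U_kA_{m-k}-C_{m-k}U_k).
\]
By homogeneity, $U_m$ is a polynomial in $z$. Comparing coefficients from the highest power of $z$ downward expresses $U_m$ and $C_m$ through $C_0$ and the right side. The formulas are polynomial, and they are the same for both signs. By induction, $U^-\sim U^+$ and $C^-\sim C^+$. Then \eqref{eq:coordinates} gives
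\begin{equation}\label{eq:PhiAgree}
\Phi_-(\alpha)\sim\Phi_+(\alpha)\qquad\text{for all }\alpha\in H_T^*(W)\fps{Q,\theta}.
\end{equation}

Since $D\tau_\pm=(C^\pm-C_0^\pm)1$ and $\tau_\pm|_0=0$, we get $\tau_-\sim\tau_+$. By \eqref{eq:horizontal},
\[
(\partial_{\theta^i}\tau_\pm)\star_{\tau_\pm}U^\pm\varphi_j=\Phi_\pm(\varphi_i\star\varphi_j)-z\,\partial_{\theta^i}U^\pm\varphi_j,
\]
so $(\partial_{\theta^i}\tau_-)\star_{\tau_-}\sim(\partial_{\theta^i}\tau_+)\star_{\tau_+}$. By \eqref{eq:Jacobian}, the common change of variables $\theta\mapsto\tau$ is invertible over $\Omega\fps Q$. Hence the structure constants of $X_-$ and $X_+$, as series in $\tau$, are the two expansions of the same elements of $\Omega\fps{Q,\tau}$. By definition they involve only classes in $\NE(X_-)+\Z a$, so these elements lie in $\Omega\fps{Q_{X_-},\tau}$.

It remains to compare the other directions of the connection. Every $\xi\in H_T^2(W)$ has $\deg_\lambda(\xi|_S)\le1<r$. So \eqref{eq:PhiAgree} and Lemma~\ref{lem:divisor}(2) give $\Psi^0\kappa_-(\xi)=\kappa_+(\xi)$. Hence $\Psi^0$ commutes with $\nabla_\xi$. By \eqref{eq:kappa}, it also maps $c_1(X_-)$ to $c_1(X_+)$. Since it is graded, it commutes with $\nabla_{z\partial_z}$.
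\end{proof}

\begin{remark}\label{rem:graph}
The map $\Psi^0$ equals $\pi_{+*}\pi_-^*$, where $\pi_\pm\colon\widetilde X\to X_\pm$ is the common blowup along $Y_\pm$. To see this, let $\widetilde W$ be the blowup of $W$ along the union of the orbit closures joining $X_-$ to $S$. Its fixed components are $\widetilde X$, $X_+$ and $\PP(N_S^+)$, the last of codimension $r+1$. The rational map $W\dashrightarrow X_+$ given by the flow becomes an invariant morphism $\widetilde W\to X_+$; in the local model $N_S^+\oplus N_S^-$ it is $(v_+,v_-)\mapsto([v_+],v_+\otimes v_-)$. Pull $\alpha\in H$ back to $\widetilde W$, push it forward to $X_+$ by localization, and take the residue. The component $\PP(N_S^+)$ does not contribute, because $\deg_\lambda(\alpha|_S)<r$. What remains is $\pi_{+*}\pi_-^*\kappa_-(\alpha)-\kappa_+(\alpha)=0$.
\end{remark}

\end{document}
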